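\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}\newcommand{\cU}{\mathcal U}
\newcommand{\La}{\Lambda}\newcommand{\la}{\lambda}\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Rec}{Rec}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Two-term Weyl asymptotics for hypoelliptic operators on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Duistermaat--Guillemin theorem for hypoelliptic operators with a normal form on a closed contact manifold. These include the sub-Laplacian, the Kohn Laplacian and the contact Laplacian. (i) The Weyl remainder always has, in mean square, at most the order of the second heat invariant term. (ii) If closed Reeb orbits and closed geodesics have measure zero, the two-term Weyl law holds outside a set of density zero. For the Kohn Laplacian the second term is the total Webster curvature. (iii) The exceptional set is not needed when the Reeb flow is Diophantine. In general it is needed, on every closed contact manifold.
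\end{abstract}
\maketitle

\section{Introduction}
Let $(M^{2n+1},\theta)$ be a closed contact manifold, with $H=\ker\theta$, Reeb field $X_0$ and Reeb flow $\Phi_s$. The natural operators on $M$ are hypoelliptic rather than elliptic, and belong to the Heisenberg calculus of Beals--Greiner~\cite{BG} and Taylor~\cite{Ta}. Let $P$ be a selfadjoint differential operator of even Heisenberg order $m$ on a Hermitian bundle $\cE$. Suppose that $P$ is bounded from below and satisfies the Rockland condition. By Beals--Greiner--Stanton~\cite{BGS} and Ponge~\cite{Po},
\begin{equation}\label{heat}
\Tr e^{-tP}\sim t^{-\frac{2n+2}{m}}\sum_{j\ge0}t^{\frac{2j}{m}}A_j(P)\qquad\text{as }t\to0^+.
\end{equation}
Ponge deduced the leading asymptotics of the counting function $N(P;\la)$ and computed it for the operators of CR and contact geometry. The Tauberian theorem used there gives no remainder. For elliptic operators the remainder is described by the theorems of H\"ormander~\cite{Ho} and Duistermaat--Guillemin~\cite{DG}. This paper gives their counterparts on contact manifolds.

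\subsection{Two-term asymptotics}
As in~\cite{Po}, we single out the operators whose model is the same at all points.

\begin{definition}
An operator $P$ as above is admissible when the following hold.

(i) There is a noncommutative polynomial $P_0$, homogeneous of degree $m$ with constant matrix coefficients, with the following property. Near each point there are a $d\theta$-symplectic frame $X_1,\dots,X_{2n}$ of $H$ and a unitary trivialization of $\cE$ in which $P-P_0(X_1,\dots,X_{2n})$ has Heisenberg order $<m$.

(ii) The eigenvalues of the classical principal symbol of $P$ are constant multiples of $p^{m/2}$, where $p(x,\xi)=|\xi_{|H}|^2$ for some metric on $H$.
\end{definition}

The geodesic flow is the Hamiltonian flow of $p$ on $\{p=1\}$. We call a flow \emph{aperiodic} when its periodic points have measure zero. Set
\[
N_0(\la)=\frac{A_0(P)\,\la^{\frac{2n+2}{m}}}{\Gamma(1+\frac{2n+2}{m})}+\frac{A_1(P)\,\la^{\frac{2n}{m}}}{\Gamma(1+\frac{2n}{m})},\qquad R(\la)=N(P;\la)-N_0(\la).
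\]

\begin{theorem}\label{main}
Let $P$ be admissible.

1) As $E\to\infty$ we have $\frac1E\int_E^{2E}|R(\la)|^2d\la=O(E^{4n/m})$.

2) If the Reeb flow and the geodesic flow are aperiodic, this mean square is $o(E^{4n/m})$. Hence, as $\la\to\infty$ outside a set of density zero,
\begin{equation}\label{two}
N(P;\la)=N_0(\la)+o(\la^{2n/m}).
\end{equation}
\end{theorem}

Part 1) is sharp. For the sub-Laplacian of the standard sphere, $N$ has jumps of size $\gtrsim\la^n$ along an arithmetic progression. Part 2) differs from the Riemannian case, where the curvature term is smaller than the Duistermaat--Guillemin remainder and does not appear in the Weyl law.

\subsection{Pointwise asymptotics}
Fix a Riemannian distance $d$ and let
\[
\Rec(\eta,T)=\{x\in M;\ d(\Phi_sx,x)\le\eta\text{ for some }1\le|s|\le T\}.
\]
We call the Reeb flow \emph{Diophantine} if, for some $C,a>0$, its derivatives of each order $l$ are $O((1+|s|)^{Cl})$ and $\vol\Rec(\eta,T)\le CT^C\eta^a$.

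\begin{theorem}\label{dioph}
If $P$ is admissible, the Reeb flow is Diophantine and the geodesic flow is aperiodic, then~\eqref{two} holds with no exceptional set.
\end{theorem}

Aperiodicity alone does not suffice, so the literal analogue of the Duistermaat--Guillemin theorem is false. A metric on $H$ is called compatible if it has the form $d\theta(\cdot,J\cdot)$ with $J^2=-1$.

\begin{theorem}\label{false}
Let $\omega(\la)\ge1$ be nondecreasing and $o(\log\log\la)$. Every closed co-oriented contact manifold has a contact form and a compatible metric such that both flows are aperiodic, but the remainder $R(\la)$ of the sub-Laplacian is not $O(\la^n\omega(\la))$.
\end{theorem}

\subsection{CR and contact geometry}
The Kohn Laplacian under condition $Y(q)$, the horizontal sublaplacian, its subcritical conformal powers and the contact Laplacian are admissible. In the real-analytic case the hypothesis on geodesics is automatic. For instance, we obtain the following.

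\begin{theorem}\label{kohn}
Let $M$ be a closed connected real-analytic strictly pseudoconvex CR manifold, with a real-analytic contact form whose Reeb flow is not periodic. Let $\square_b$ be the Kohn Laplacian of the Levi metric on $(0,q)$-forms, $1\le q\le n-1$. Then, outside a set of density zero,
\[
N(\square_b;\la)=\alpha_{nq}(\vol M)\,\la^{n+1}+\beta_{nq}\Big(\int_M\mathrm{Scal}\Big)\la^n+o(\la^n).
\]
Here $\mathrm{Scal}$ is the Webster scalar curvature and $\alpha_{nq}$, $\beta_{nq}$ are universal constants.
\end{theorem}

\subsection{Earlier work and method}
Leading asymptotics go back to M\'etivier~\cite{Met} and Menikoff--Sj\"ostrand~\cite{MS}. Melrose~\cite{Me} proved a wave trace formula in dimension three; see also~\cite{CdV}. The closest result to ours is Savale's Duistermaat--Guillemin theorem for four-dimensional quasi-contact manifolds~\cite{Sa}. These works use the wave group for bounded times. For a contact sub-Laplacian such times correspond to a remainder $O(\la^{n+1/2})$, and the second term requires wave times of order $\la^{1/2}$. On Heisenberg nilmanifolds the spectrum is explicit and the remainder is a divisor sum; see Strichartz~\cite{St}. The role of the Reeb flow in quantum ergodicity was found by Colin de Verdi\`ere--Hillairet--Tr\'elat~\cite{CHT}, and extended to higher dimension by Benedetto~\cite{Be}. We know of no earlier two-term Weyl law for general contact manifolds.

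The difficulty is that the $\ell$-th Landau level contributes a remainder of size $\la^{2n/m}/\ell$, and these sizes are not summable. We group the levels into dyadic zones. Within a zone, different levels travel along the Reeb flow at different speeds, so few of them return at a given time. This gives a power saving in $L^2$ up to logarithmic times. A positivity argument controls all later times.

For small times we use a positive commutator with a local dilation, in the spirit of Ivrii's microhyperbolicity~\cite{Iv} and of the Mourre theory of~\cite{JMP}. The propagation lemma is a form of the guiding centre approximation used in~\cite{Iv,CHT}.

We do not treat operators whose model varies from point to point. We also do not know whether the exceptional set is needed for Anosov Reeb flows.

\subsection{Organization of the paper}
Section~\ref{s2} collects the background and defines the zones. Section~\ref{s3} deals with smooth functions of $P$. Sections~\ref{s4} and~\ref{s5} study the Schr\"odinger trace for small times and along the Reeb flow. Theorems~\ref{main} and~\ref{dioph} are proved in Section~\ref{s6}, and Theorem~\ref{false} in Section~\ref{s7}. Section~\ref{s8} contains the geometric applications.

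\section{Hypoelliptic operators on contact manifolds}\label{s2}
We use the volume $\theta\wedge d\theta^n/n!$ and fix a unitary connection $\nabla$ on $\cE$. Adding a constant to $P$ does not affect the theorems, so we assume $P\ge1$.

Let $\La\to\infty$. A quantity is \emph{negligible} if it is $O(\La^{-\infty})$. We set
\[
P_\La=\La^{1-m/2}P,\qquad P_\La u_j=\la_ju_j,\qquad L=\La^{1-\ve},
\]
where $(u_j)$ is an orthonormal basis. The small exponent $\ve$ is fixed in Section~\ref{s3}, and $\delta>0$ is an exponent much smaller than $\ve$. We fix a real Schwartz function $\rho$ with $\hat\rho=1$ on $[-1,1]$ and $\supp\hat\rho\subset[-2,2]$.

\subsection{Subelliptic estimates}
Let $\|u\|_l=\sum_{|\alpha|\le l}\La^{-|\alpha|/2}\|X^\alpha u\|$, where $X^\alpha$ runs over the words in a finite family of covariant derivatives spanning $H$. The estimates in weighted Sobolev spaces~\cite{FS,Po} and interpolation give
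\begin{equation}\label{sub}
\|u\|_{l+m}\lesssim\|\La^{-1}P_\La u\|_l+\|u\|.
\end{equation}

On the Heisenberg group $P_0$ is a positive Rockland operator, and $P_0+1$ is an isomorphism $W_H^{l+m}\to W_H^l$ for all $l$; see~\cite{Po,FR}. In the representation with central character $\pm\tau$, $\tau>0$, its spectrum is $\tau^{m/2}\mathfrak S_\pm$. Here $\mathfrak S_\pm$ is the spectrum, with multiplicity, of a positive definite globally elliptic system on $\R^n$. For $y\gtrsim1$ and $0<\eta\lesssim1$,
\begin{equation}\label{shubin}
\#\{e\in\mathfrak S_\pm;\ y\le e^{2/m}\le(1+\eta)y\}\lesssim y^n(\eta+y^{-\delta}).
\end{equation}
This follows from the semiclassical trace formula~\cite[Ch.~8--9]{DS} with parameter $1/y$, applied to a bump function of width $\eta+y^{-\delta}$.

\subsection{Contact vector fields}
For real $f\in C^\infty(M)$ let $V_f$ be the contact vector field with $\theta(V_f)=f$. Let $Q_f=-i(\nabla_{V_f}+\frac12\operatorname{div}V_f)$, and let $D=Q_1=-i\nabla_{X_0}$. The flow of $V_f$ preserves $H$. Hence $e^{isQ_f}Pe^{-isQ_f}$ is a smooth family of operators of Heisenberg order $m$. By~\eqref{sub} and the Helffer--Sj\"ostrand formula, for $g\in C_c^\infty(\R)$,
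\begin{equation}\label{smooth}
s\mapsto e^{isQ_f}g(P_\La/\La)e^{-isQ_f}\ \text{ is norm-smooth, uniformly in }\La.
\end{equation}

Put $\tau=\langle\xi,X_0\rangle$, $\zeta_j=\langle\xi,X_j\rangle$ and $\Sigma=\{\zeta=0\}$. The symbol of $Q_f$ is $v_f=\tau f+O(|\zeta|)$.

\subsection{Frequency zones}
Give $M$ the Riemannian metric with $|\xi|^2=\tau^2+p$, and let $\Theta=(1+\nabla^*\nabla)^{1/2}$. Let $r_0$ be a small constant, fixed in Section~\ref{s4}. A \emph{zone} is one of the numbers $\sigma=2^i\sigma_0$, $i\ge0$, where $\sigma_0=\La^{1/2}/r_0$. To it we attach
\[
h=1/\sigma,\qquad K=\La/\sigma,\qquad r=\La^{1/2}/\sigma,\qquad\text{so that } r^2=Kh.
\]
The number $K$ is the size of the Landau index, and $r$ is the cyclotron radius. Fix $c_1>0$ with $e^{2/m}>10^4c_1$ for all $e\in\mathfrak S_\pm$, and put $K_+=\max(K,c_1)$.

Choose a partition $1=\sum\Psi_\sigma^2$, where $\Psi_{\sigma_0}=\psi_0(\Theta/\sigma_0)$ and $\Psi_\sigma=\psi(\Theta/\sigma)$ for $\sigma>\sigma_0$. Here $\psi_0\in C_c^\infty(\R)$ and $\psi\in C_c^\infty((\frac12,2))$. Choose $\varphi\in C_c^\infty((\frac14,4))$ with $\varphi\ge0$ and $\varphi=1$ on $[\frac12,3]$. Define
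\[
\nu_\sigma=\sum_j\varphi(\la_j/\La)\|\Psi_\sigma u_j\|^2\delta_{\la_j},\qquad S_\sigma(t)=\int e^{-it\la}d\nu_\sigma(\la).
\]
For $\chi\in C_c^\infty(\R)$ set
\[
F_\sigma^\chi(\la)=K\La^{-n}\int\chi(Kt)e^{it\la}S_\sigma(t)\,dt.
\]
By~\eqref{sub} we have $\|\Theta^lu_j\|\lesssim\La^l$ when $\la_j\lesssim\La$. So the zones $\sigma>\La^{1+\ve}$ are negligible, and we discard them. All estimates below are uniform in the remaining $O(\log\La)$ zones.

\begin{lemma}\label{ell}
Fix $r_1>0$. In the zones with $r\ge r_1$ the following hold.

1) $S_\sigma(t)$ is negligible for $1/L\le|t|\le c\La^{-1/2}$, with $c>0$ independent of $r_1$.

2) Every interval of length $K$ has $\nu_\sigma$-measure $O(\La^n)$.

3) If the geodesic flow is aperiodic and $0\notin\supp\chi$, then $\sup|F^\chi_\sigma|\to0$.
\end{lemma}
\begin{proof}
Use the semiclassical parameter $\La^{-1/2}$. Then $\Psi_\sigma$ is compactly microlocalized, and $\varphi(P_\La/\La)$ restricts it to a region where $p\asymp1$. There the eigenvalues of the principal symbol have constant multiplicities and nonzero differentials, and they generate reparametrizations of the geodesic flow. After block diagonalization, the three statements are the standard steps in the semiclassical Weyl law; see~\cite[Ch.~10--11]{DS} and~\cite[Ch.~4]{Iv}. The behavior of $P$ near $\Sigma$ plays no role, since only a compact part of $\{p\asymp1\}$ is visited in bounded time.
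\end{proof}

\subsection{Semiclassical calculus in a zone}
Let $\sigma>\sigma_0$, and let $\Op$ be a quantization with parameter $h$; see~\cite{DS,Zw}. For $\La^{-\ve}\le\eta\le1$, an \emph{$\eta$-symbol} is a symbol $b$ supported in $\{\frac1{16}\le|\xi|\le16\}$ with $|\partial^\alpha b|\le C_\alpha\eta^{-|\alpha|}$. We use two standard consequences of the Helffer--Sj\"ostrand formula and of the elliptic parametrix. Let $g\in C_c^\infty(\R)$.

(S1) Let $Q$ be $h^mP$ or $hQ_f$, and let $B$ be a pseudodifferential operator. If $Q-z$ is elliptic on the microsupport of $B$ for all $z\in\supp g$, fiber infinity included, then $Bg(Q)$ is negligible.

(S2) Let $b$ be an $\eta$-symbol. If $g^{(l)}=O(\eta^{-l})$ and $g=1$ on an $\eta$-neighborhood of $v_f(\supp b)$, then $(1-g(hQ_f))\Op(b)$ is negligible.

Since $h^mP=r^mP_\La/\La$, (S1) shows that the $u_j$ with $\la_j\le64\La$ are microlocalized in $\{p\le Cr_0^2\}$.

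Put $Z_j=-ih\nabla_{X_j}$. Let $\cI^l$ consist of the finite sums, modulo negligible operators, of terms $h^i\Op(b)Z^\alpha$ such that
\begin{gather*}
2i+|\alpha|\ge l\ge|\alpha|,\qquad\supp b\subset\{\tfrac18\le|\xi|\le8\},\\
|\partial^\beta b|\le C_\beta\eta^{-C-3|\beta|}.
\end{gather*}
When using $\cI^l$ we assume $\eta\ge\La^{-\ve/4}$. Then $\cI^k\cI^l\subset\cI^{k+l}$. For $l\le2$, we have $\Op(b)\in\cI^l$ if $b$ vanishes to order $l$ on $\Sigma$. Below, the exponents $C$ in $\eta^{-C}$ do not depend on $\delta$.

Let $\tilde\Psi=\tilde\psi(\Theta/\sigma)$, with $\tilde\psi\in C_c^\infty((\frac1{16},16))$ equal to $1$ on $[\frac1{10},10]$. Put $w_j=\|\tilde\Psi u_j\|+\La^{-n}$.

\begin{lemma}\label{loc}
Let $K\ge c_1$, $\la_j\le16\La$ and $B\in\cI^l$ with $l\le m+1$. Then $\|Bu_j\|\lesssim\eta^{-C}r^lw_j$ and $|\langle Bu_j,u_j\rangle|\lesssim\eta^{-C}r^lw_j^2$.
\end{lemma}
\begin{proof}
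Take cutoffs $\Psi_1,\Psi_2,\ldots$ in $\Theta/\sigma$, equal to $1$ near $[\frac18,8]$ and supported in $(\frac1{10},10)$, each equal to $1$ near the support of the previous one. Commuting $\Psi_i$ with a horizontal derivative gives a bounded pseudodifferential operator. Commuting it with a coefficient gains $h\le\La^{-1/2}$. So~\eqref{sub} and interpolation give
\[
\|\Psi_iu_j\|_{2m}\lesssim\|\Psi_iu_j\|+\La^{-1/2}\|\Psi_{i+1}u_j\|_{2m}+O(\La^{-\infty}).
\]
Iteration yields $\|\Psi_1u_j\|_{2m}\lesssim w_j$, and so $\|Z^\alpha\Psi_1u_j\|\lesssim r^{|\alpha|}w_j$. Moreover $h\lesssim r^2$, and $B-\tilde\Psi B\Psi_1$ is negligible.
\end{proof}

\section{Smooth functional calculus}\label{s3}
We need a version of~\eqref{heat} in which the test function is allowed to oscillate.

\begin{proposition}\label{fc}
For each compact interval in $(0,\infty)$ there are $N,c>0$ such that, for smooth $F$ supported in it, the following hold.

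1) $\Tr F(P_\La/\La)=\int F(\La^{-m/2}\la)\,dN_0(\la)+O(\La^{n-1/2}\|F\|_{C^N})$.

2) Let $k_F$ be the kernel of $F(P_\La/\La)$, with fibers identified by parallel transport along $X_0$. For $|s|\le c\La$,
\[
\La^{-n-1}\tr k_F(\Phi_{s/\La}x,x)=\kappa_F(s)+O(\La^{-1/2}\langle s\rangle^{-2}\|F\|_{C^N}),
\]
where
\[
\kappa_F(s)=(2\pi)^{-n-1}\sum_\pm\sum_{e\in\mathfrak S_\pm}\int_0^\infty e^{\pm is\tau}F(\tau^{m/2}e)\tau^nd\tau
\]
is $O(\langle s\rangle^{-2}\|F\|_{C^N})$.
\end{proposition}
\begin{proof}
Fix $x$. By Darboux's theorem, identify a neighborhood of $x$ with a neighborhood of $0$ in the Heisenberg group, so that $\theta$ is the standard form. Arrange that the frame $X_j$ agrees at $0$ with the left-invariant frame $Y_j$. Trivialize $\cE$ by a unitary frame parallel along $X_0$ which agrees at $0$ with that of the normal form. The top order coefficients of $P-P_0(Y)$ then vanish at $0$.

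Let $\chi$ be a cutoff near $0$, and write
\[
P_0(Y)+\chi(P-P_0(Y))\chi=\sum a_\alpha(y)Y^\alpha.
\]
For small real $\beta$ put $P_\beta=\sum\beta^{m-|\alpha|}a_\alpha(\beta.y)Y^\alpha$, where $\beta.y$ is the Heisenberg dilation. If $\supp\chi$ is small, then $P_\beta-P_0$ has small norm $W_H^{l+m}\to W_H^l$ for $l$ in any given finite range. Hence $P_\beta$ is selfadjoint, and $P_\beta+1$ is uniformly invertible between these spaces.

Let $\langle y\rangle$ be a smooth weight comparable to $1$ plus the homogeneous norm. Commuting $P_\beta$ with $\langle y\rangle^k$ lowers both the order and the power of the weight. By induction on $k$, for bounded $z$ the resolvent $(P_\beta-z)^{-1}$ maps $\langle y\rangle^{-k}W_H^l$ to $\langle y\rangle^{-k}W_H^{l+m}$, with norm bounded by a power of $|\operatorname{Im}z|^{-1}$. The operator $\partial_\beta^iP_\beta$ costs $m$ derivatives and at most $2i$ powers of the weight.

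Write $F(P_\beta)=(P_\beta+1)^{-k}F_k(P_\beta)$ with $k$ large. Apply the Helffer--Sj\"ostrand formula to $F_k$, and then the Sobolev embedding. It follows that $\beta\mapsto\langle y\rangle^4F(P_\beta)\delta_0$ is $C^3$ with values in bounded continuous functions, with norm $O(\|F\|_{C^N})$.

Take $\beta=\La^{-1/2}$. After dilation, $P_\La/\La$ agrees with $P_\beta$ on a ball of radius $\asymp1/\beta$. Compare their resolvents by means of a cutoff to this ball. Its commutator with $P_\beta$ is supported where $\langle y\rangle\gtrsim1/\beta$. By the weighted bounds, $\La^{-n-1}k_F(\cdot,x)$ and $F(P_\beta)\delta_0$ therefore differ by $O(\beta^5\|F\|_{C^N})$ on a smaller ball. Now 2) follows from the Plancherel formula for $F(P_0)$.

The dilation by $-1$ conjugates $P_\beta$ to $P_{-\beta}$, so $F(P_\beta)\delta_0(0)$ is even in $\beta$. Thus
\[
\Tr F(P_\La/\La)=\La^{n+1}\gamma_0(F)+\La^n\gamma_1(F)+O(\La^{n-1/2}\|F\|_{C^N}),
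\]
with distributions $\gamma_0,\gamma_1$ independent of $\La$. The left-hand side is unchanged under $(\La,F)\mapsto(a\La,F(a^{m/2}\cdot))$. So $\gamma_0$ and $\gamma_1$ are homogeneous, that is, multiples of $\la^{\frac{2n+2}m-1}$ and $\la^{\frac{2n}m-1}$. Applying this to a dyadic decomposition of $e^{-t\la}$ and comparing with~\eqref{heat} identifies the multiples.
\end{proof}

Take $N$ for the interval $[\frac1{64},64]$, and fix $\ve=1/(100+4N)$. Let $\vartheta$ be the function with
\[
\hat\vartheta(t)=(1-\hat\rho(Lt))/(it).
\]
It is the difference between the Heaviside function and its smoothing by $L^{-1}\rho(\cdot/L)$. It decays rapidly at scale $L$. Apply 1) to a dyadic decomposition of the smoothed Heaviside function. Since the moments of $\rho$ of positive order vanish, we get
\begin{equation}\label{red}
R(\La^{m/2-1}\la)=\sum_\sigma(\vartheta*\nu_\sigma)(\la)+O(\La^{n-1/4}),\qquad\La\le\la\le2\La.
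\end{equation}

\section{The Schr\"odinger trace for small times}\label{s4}

\subsection{Analytic approximation}
Let $Q$ be selfadjoint, and let $B$ be bounded with $B(s)=e^{isQ}Be^{-isQ}$ norm-smooth. For $\kappa>0$ set $B^\flat=\int B(\kappa s)\rho(s)ds$. Then $B^\flat(s)$ extends to the entire function $B^\flat(z)=\int B(\kappa s)\rho(s-z/\kappa)ds$. Taylor's formula gives, for $l\geq1$,
\begin{equation}\label{flat}
\begin{gathered}
\|B-B^\flat\|\lesssim\kappa^l\|B^{(l)}(0)\|,\\
B^\flat(\pm i\kappa)=B\pm i\kappa B'(0)+O(\kappa^2\|B''(0)\|).
\end{gathered}
\end{equation}
The same holds in trace norm. Moreover, $B^\flat$ moves spectral supports with respect to $Q$ by at most $2/\kappa$.

\subsection{Vanishing of the trace}
\begin{proposition}\label{short}
There are $r_0,c_0>0$ with the following property. Let $\sigma>\sigma_0$, let $b$ be an $\eta$-symbol with $\eta\ge\La^{-\ve/4}$, and let $\phi\in C_c^\infty((\frac1{32},32))$. Then
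\[
\Tr\big(e^{-itP_\La}\phi(P_\La/\La)\Op(b)\big)=O(\La^{-\infty})\quad\text{for } 1/L\le|t|\le c_0/K_+.
\]
\end{proposition}
\begin{proof}
By taking adjoints we may assume $t>0$. Choose $\phi_1\in C_c^\infty((\frac1{64},64))$ with $0\le\phi_1\le1$ and $\phi_1=1$ on $[\frac1{32},32]$. Choose a real $g\in C_c^\infty(\R)$ with $g(\la)=\la$ on $[\frac1{64},64]$. Put
\[
G=g(P_\La/\La),\quad\Pi=\phi_1(P_\La/\La),\quad B=\phi(P_\La/\La)\Op(b),\quad u=\La t.
\]
The trace is $\Tr e^{-iuG}B$, and $\La^\ve\le u\le c_0\sigma$.

\emph{Step 1: a positive commutator.} Let $x_0\in M$. In a Darboux chart centered at $x_0$, the generator of the dilations is a contact vector field. Cut off its Hamiltonian and choose its sign. This gives $Q=Q_f$ with $i[Q,P]=mP+P_1$, where $P_1$ has Heisenberg order $m$ and its top order coefficients vanish at $x_0$.

Let $0\le w\le1$ be smooth, with $w=0$ on the ball $B(x_0,d_1)$ and $w=1$ outside $B(x_0,2d_1)$. For $v=\Pi v_0$, split $P_1=(1-w)P_1+wP_1$. By~\eqref{sub},
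\[
\La^{-m/2}|\langle P_1v,v\rangle|\le(Cd_1+o(1))\|v_0\|^2+C\|v_0\|\|wv\|.
\]
Let $G'=i[Q,G]$. Since $g(\la)=\la$ on $\supp\phi_1$, we have $\Pi G'\Pi=\La^{-m/2}\Pi\,i[Q,P]\,\Pi$. Also $\La^{-m/2}\langle Pv,v\rangle\ge\|v\|^2/64$, and $G'$ is bounded by~\eqref{smooth}. Hence
\[
\langle G'v_0,v_0\rangle\ge(\tfrac1{32}-Cd_1-o(1))\|v_0\|^2-C\|v_0\|\big(\|wv\|+\|(1-\Pi)v_0\|\big).
\]
Fix $d_1$ small, uniformly in $x_0$. For large $\La$ we obtain
\begin{equation}\label{mourre}
G'+C_1W\ge\tfrac1{64},\qquad W=\Pi w^2\Pi+(1-\Pi)^2.
\end{equation}

\emph{Step 2: confinement.} Let $f_0=1$, and let $(f_1,\dots,f_k)$ embed $M$ into $\R^k$. By a fixed partition of unity, assume that each $v_{f_i}$ varies by at most $d_2/2$ on $\supp b$, where $d_2$ is a small constant. By (S1) we may assume that $\supp b$ contains a point $(x_0,\xi_0)$ with $p\le Cr_0^2$. Let $v_i^0=v_{f_i}(x_0,\xi_0)$. For small $d_2$ and $r_0$, the set
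\[
\{p\le Cr_0^2\}\cap\bigcap_i\{|v_{f_i}-v_i^0|\le4d_2\}
\]
is compact and projects into $B(x_0,d_1)$. This is because $v_{f_i}=\tau f_i+O(r_0)$ on it, and $|\tau(\xi_0)|\ge\frac1{20}$.

Use~\eqref{flat} for $Q_{f_i}$ with $\kappa=\sigma^{-1/2}$. By~\eqref{smooth}, replacing $G$ and $\phi(P_\La/\La)$ by their approximations causes negligible errors. We have $\|e^{-iu'G^\flat(\pm i\kappa)}\|\le e^{C\kappa u'}$ for $u'\geq0$. So the block of $e^{-iu'G^\flat}$ between two spectral intervals of $Q_{f_i}$ at distance $d_2\sigma$ has norm at most $e^{\kappa(Cu'-d_2\sigma)}$. This is negligible for $u'\le c_0\sigma$ if $c_0$ is small.

Together with (S2), this shows that, modulo negligible errors, the range of $e^{-iu'G}B$ lies in the spectral subspace $|hQ_{f_i}-v_i^0|\le3d_2$ for each $i$. It also lies in the spectral subspace $h^mP\le32r_0^m$. At fiber infinity, $h^mP$ is elliptic off $\Sigma$ and $hD$ is elliptic near $\Sigma$. So (S1) shows that $we^{-iu'G}B$ is negligible. Since $\Pi B=B$ and $\Pi$ has trace norm $O(\La^{n+1})$,
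\begin{equation}\label{conf}
We^{-iu'G}B\ \text{ is negligible in trace norm for }0\le u'\le u.
\end{equation}

\emph{Step 3: complex deformation.} Use~\eqref{flat} for the operator $Q$ of Step 1, with $\kappa=\La^{-\ve/2}$. The derivatives of $G(s)$ and $W(s)$ are bounded. The $l$-th derivative of $B(s)$ has trace norm $O(\La^{C}\eta^{-l})$, and $\kappa/\eta\le\La^{-\ve/4}$. So $G-G^\flat$, $W-W^\flat$ and $B-B^\flat$ are negligible, the last in trace norm.

Put $\mathcal G=G^\flat-iC_1\kappa W^\flat$. Since $W\ge0$, Duhamel's formula and~\eqref{conf} show that $\Tr e^{-iuG}B-\Tr e^{-iu\mathcal G}B^\flat$ is negligible. The entire function $\Tr e^{-iu\mathcal G(z)}B^\flat(z)$ is constant for real $z$, hence constant. By~\eqref{flat},
\[
\mathcal G(-i\kappa)=G-i\kappa(G'+C_1W)+O(\kappa^2).
\]
By~\eqref{mourre}, $\|e^{-iu\mathcal G(-i\kappa)}\|\le e^{-\kappa u/100}$. This is negligible, since $\kappa u\ge\La^{\ve/2}$.
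\end{proof}

We decrease $c_0$ so that $c_0\le1$ and $S_\sigma(t)$ is negligible for $1/L\le|t|\le c_0/K_+$ in all zones, including $\sigma_0$ (Lemma~\ref{ell}).

\subsection{Density of states}
\begin{proposition}\label{dens}
Let $\sigma>\sigma_0$, and let $b$ be an $\eta$-symbol with $\eta\ge\La^{-\ve/4}$. Suppose that the $2\eta$-neighborhoods of the $x$- and $\tau$-projections of $\supp b$ lie in $\cU\subset M$ and in $I$. Here $I$ is a union of at most two intervals in $\{\frac1{32}\le|\tau|\le32\}$. Then for $\La/16\le\la\le16\La$,
\[
\sum_{|\la_j-\la|\le K_+}\|\Op(b)u_j\|^2\lesssim\La^n\big((\vol\cU)(|I|+K^{-\delta})+\La^{-1/4}\big).
\]
The first term may be omitted if $K<c_1$.
\end{proposition}
\begin{proof}
Choose a Schwartz function $\rho_+\ge0$ with $\rho_+\ge1$ on $[-1,1]$ and $\supp\hat\rho_+\subset[-c_0,c_0]$. Choose $\phi\ge0$ as in Proposition~\ref{short}, equal to $1$ on $[\frac1{20},20]$. The sum is at most
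\[
\sum_j\rho_+((\la-\la_j)/K_+)\phi(\la_j/\La)\|\Op(b)u_j\|^2.
\]
Write this as an integral in $t$. By Proposition~\ref{short}, applied to $\Op(b)^*\Op(b)$, we may insert the factor $\hat\rho(Lt)$. Up to a negligible error, the sum is therefore
\[
\lesssim\frac{K_+}L\sum_jF(\la_j/\La)\|\Op(b)u_j\|^2,\qquad F(y)=\phi(y)\langle\La^\ve(y-\la/\La)\rangle^{-2}.
\]

Take cutoffs $\chi$ and $g$, varying at scale $\eta$, supported in $\cU$ and $I$, and equal to $1$ on the $\eta$-neighborhoods of the projections. By (S2), $\|\Op(b)u_j\|\lesssim\|g(hD)\chi u_j\|$ up to a negligible error. So we must bound
\begin{multline*}
\Tr\big(\chi g(hD)^2\chi F(P_\La/\La)\big)\\
=\frac1{2\pi K}\iint\widehat{g^2}(s/K)\chi(x)\chi(\Phi_{s/\La}x)\tr k_F(\Phi_{s/\La}x,x)\,ds\,dx.
\end{multline*}
The range $|s|\ge c\La$ is negligible. In the remaining range use Proposition~\ref{fc}, and replace $\chi(\Phi_{s/\La}x)$ by $\chi(x)$. The error is $O(K^{-1}\La^{n+1/2+N\ve})$. The main term is
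\[
\lesssim\La^{n+1}\vol\cU\sum_\pm\sum_{e\in\mathfrak S_\pm}\int_0^\infty g(\pm K\tau)^2F(\tau^{m/2}e)\tau^nd\tau.
\]
It vanishes if $K<c_1$. Otherwise substitute $y=\tau^{m/2}e$, so that $\tau^nd\tau\asymp K^{-n-1}dy$. For fixed $y$, by~\eqref{shubin}, $O(K^n(|I|+K^{-\delta}))$ values of $e$ contribute. As $\int F\lesssim\La^{-\ve}$, the main term is
\[
\lesssim\La^n(L/K)(\vol\cU)(|I|+K^{-\delta}).
\]
Multiplying by $K_+/L$, and using $K\ge\La^{-\ve}$ in the error, gives the result.
\end{proof}

The part of $\tilde\Psi$ microlocalized in $\{p>Cr_0^2\}$ is negligible on $u_j$. Hence, for $\La/16\le\la\le16\La$,
\begin{equation}\label{wd}
\sum_{|\la_j-\la|\le K_+}w_j^2\lesssim\begin{cases}\La^n&\text{if }K\ge c_1,\\ \La^{n-1/4}&\text{if }K<c_1.\end{cases}
\end{equation}
The same bounds hold for the $\nu_\sigma$-measure of an interval of length $K_+$.

\section{Propagation along the Reeb flow}\label{s5}
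In this section $\sigma>\sigma_0$, $K\ge c_1$ and $r^\delta\le\eta\le\eta_0$, where $\eta_0$ is a small constant. Since $r\gtrsim\La^{-1/2}$, we have $\eta\ge\La^{-\ve/4}$.

Let $a(x,\tau)$ be a real function supported in $\frac12\le|\tau|\le2$. We call it an $\eta$-symbol if $|\partial^\alpha a|\le C_\alpha\eta^{-|\alpha|}$. We write $\Op(a)$ for $\Op(a\,\kappa(p))$, where $\kappa$ is a fixed cutoff equal to $1$ near $0$ and supported in $|p|\le10^{-2}$.

\begin{lemma}\label{gc}
There is a linear map $a\mapsto A(a)$ to selfadjoint operators such that, for $\eta^3$-symbols $a$, we have $A(a)-\Op(a)\in\cI^1$ and
\[
\frac ih[h^mP,A(a)]-\frac m2A(\tau^{-1}X_0a)\,h^mP\in\cI^{m+1}.
\]
\end{lemma}
\begin{proof}
By a fixed partition of unity on $M$ we may work in one normal frame and trivialization. Let $\omega_{jk}=d\theta(X_j,X_k)$, a constant invertible matrix. We have
\[
\{\zeta_j,\zeta_k\}=-\omega_{jk}\tau+O(\zeta),\quad\{\zeta_j,\tau\}=O(\zeta),\quad\{\tau,a\}=X_0a.
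\]
Put $b=\tau^{-1}X_0a$. We construct $\tilde a=a+(\text{linear in }\zeta)+(\text{quadratic in }\zeta)$ with
\begin{equation}\label{half}
\{\zeta_j,\tilde a\}=\tfrac12b\,\zeta_j+O(|\zeta|^2).
\end{equation}

There is a unique linear term for which the sum $a_1$ of the first two terms satisfies $\{\zeta_j,a_1\}=0$ on $\Sigma$. Write $\{\zeta_j,a_1\}=\frac12b\zeta_j+\sum_kn_{jk}\zeta_k+O(|\zeta|^2)$. On $\Sigma$, the Jacobi identity for $\zeta_j,\zeta_k,a_1$ reads
\[
\omega_{jk}X_0a=\tau b\,\omega_{jk}+\tau\sum_l(n_{kl}\omega_{jl}-n_{jl}\omega_{kl}).
\]
So $n\omega^t$ is symmetric, and hence so is $\omega^{-1}n$. Adding the quadratic form with Hessian $\tau^{-1}\omega^{-1}n$ cancels $n$ and gives~\eqref{half}.

Let $A(a)$ be a selfadjoint quantization of $\tilde a\,\kappa(p)$ which is scalar in the trivialization. It commutes with the coefficients of $P_0$. By~\eqref{half},
\[
\frac ih[Z_j,A(a)]-\frac12\Op(b)Z_j\in\cI^2.
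\]
The Leibniz rule gives the claim for each word of length $m$ in $P_0$. The other terms of $h^mP$ have the form $h^{m-|\alpha|}c(x)Z^\alpha$ with $|\alpha|<m$. They contribute to $\cI^{m+1}$. Finally $A(b)-\Op(b)\in\cI^1$, so the local pieces add up.
\end{proof}

Note that $\La^{1-m/2}h^{1-m}r^{m+1}=Kr$. So Lemmas~\ref{gc} and~\ref{loc} give, for $\la_j\le16\La$,
\begin{equation}\label{com}
\big\|i(P_\La-\la_j)A(a)u_j-\tfrac m2h\la_jA(\tau^{-1}X_0a)u_j\big\|\lesssim\eta^{-C}Kr\,w_j.
\end{equation}
In particular,
\begin{equation}\label{qm}
\|(P_\La-\la_j)A(a)u_j\|\lesssim\eta^{-C}Kw_j.
\end{equation}

Put $C_0=16m$. Let $T$ satisfy the condition
\begin{equation}\label{T}
1\le T\le1/\eta,\qquad|\partial^l\Phi_s|\le C_l\eta^{-l}\quad\text{for }|s|\le C_0T,\ l\ge1.
\end{equation}
For an $\eta$-symbol $a$ and $|t|\le T/K$, set
\[
a_{t,\la}(x,\tau)=a(\Phi_{-s}x,\tau),\qquad s=\frac m2\,\frac{th\la}{\tau}.
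\]
For $0\le\la\le16\La$ this is an $\eta^3$-symbol. By~\eqref{com}, $A(a_{t,\la_j})u_j$ solves the Schr\"odinger equation of $P_\La-\la_j$ up to $O(\eta^{-C}Krw_j)$. Duhamel's formula gives
\begin{equation}\label{eg}
\|e^{-it(P_\La-\la_j)}A(a)u_j-A(a_{t,\la_j})u_j\|\lesssim\eta^{-C}r\,w_j.
\end{equation}

Let $\chi$ be supported in $[-T,T]$, with $\chi^{(l)}=O(\eta^{-l})$. Put $\varrho(y)=K\int\chi(Kt)e^{ity}dt$, so that $|\varrho(y)|\lesssim\eta^{-C}\langle y/K\rangle^{-4}$. Let $\La/8\le\la\le8\La$. We say that $a$ is \emph{non-returning} if $a\,a_{t,\la'}=0$ whenever $Kt\in\supp\chi$ and $|\la'-\la|\le\eta\La$.

\begin{lemma}\label{nr}
If $a$ is a non-returning $\eta$-symbol, then
\[
\Big|\sum_j\varphi(\la_j/\La)\varrho(\la-\la_j)\|\Op(a)u_j\|^2\Big|\lesssim\eta^{-C}r^{1/2}\La^n.
\]
\end{lemma}
\begin{proof}
All errors below are summed by means of~\eqref{wd}. By Lemma~\ref{loc} we may replace $\Op(a)$ by $A=A(a)$. Let $A_{kj}=\langle Au_j,u_k\rangle$ and $L_1=Kr^{-1/4}$. Note that $L_1/\La\lesssim r^{7/4}$.

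The terms with $|\la_j-\la|>L_1$ contribute $O(\eta^{-C}r^{3/4}\La^n)$. In the other terms we may replace $\varphi(\la_j/\La)$ by $\varphi(\la/\La)$. For such $j$, \eqref{qm} gives
\[
\sum_{|\la_k-\la|>2L_1}|A_{kj}|^2\le L_1^{-2}\|(P_\La-\la_j)Au_j\|^2\lesssim\eta^{-C}r^{1/2}w_j^2.
\]
It remains to bound the sum of $\varrho(\la-\la_j)|A_{kj}|^2$ over $|\la_j-\la|\le L_1$ and $|\la_k-\la|\le2L_1$.

Removing the restriction on $j$ costs $O(\eta^{-C}r^{3/4}\La^n)$, since $|\varrho|\lesssim\eta^{-C}r$ on the added terms. The sum becomes
\[
\sum_{|\la_k-\la|\le2L_1}K\int\chi(Kt)e^{it\la}\langle e^{-itP_\La}Au_k,Au_k\rangle\,dt.
\]
By hypothesis $A\,A(a_{t,\la_k})\in\cI^1$. By~\eqref{eg} and Lemma~\ref{loc}, each term is $O(\eta^{-C}rw_k^2)$. Their sum is $O(\eta^{-C}r^{3/4}\La^n)$.
\end{proof}

\begin{proposition}\label{key}
Assume~\eqref{T}, and let $\Gamma\ge1$ be a Lipschitz constant for $\Phi_s$, $|s|\le C_0T$. Let $\chi$ be supported in $c_0/2\le|s|\le T$.

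1) If $\chi^{(l)}=O(1)$ for all $l$, then
\[
\sup|F_\sigma^\chi|\lesssim T\big(\vol\Rec(C\Gamma\eta,C_0T)+\eta\big).
\]

2) Suppose that $\eta\ge K^{-\delta}$, that $\chi$ is supported in an interval of length $O(\eta)$, and that $\chi^{(l)}=O(\eta^{-l})$ for all $l$. Then
\[
\sup|F_\sigma^\chi|\lesssim T^2\Gamma\eta.
\]
\end{proposition}
\begin{proof}
Outside $[\La/8,8\La]$ the function $F^\chi_\sigma$ is negligible and rapidly decreasing. So fix $\la$ in this interval.

Write $\psi(|\tau|)^2=\sum a_i^2$, with $\eta$-symbols $a_i$ whose supports have bounded overlap. In case 1), $a_i$ is supported over a ball $B(x_i,\eta)$. In case 2), it is also supported in an interval $|\tau-\tau_i|\le\eta$, where the $\tau_i$ run over a grid of step $\eta$.

We have $\Psi_\sigma^2-\sum\Op(a_i)^*\Op(a_i)\in\cI^1$. By Lemmas~\ref{loc} and~\ref{nr},
\[
|F_\sigma^\chi(\la)|\lesssim\La^{-n}\sum_{i\text{ returning}}\sum_j\varphi(\la_j/\La)|\varrho(\la-\la_j)|\,\|\Op(a_i)u_j\|^2+\eta^{-C}r^{1/2}.
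\]
The last term is $O(\eta)$, because $\eta\ge r^\delta$ and $\delta$ is small. For the same reason, the term $\La^{-1/4}$ in Proposition~\ref{dens} is $O(\eta^{2n+2})$.

1) Here $|\varrho(y)|\lesssim T\langle y/K\rangle^{-2}$. By Proposition~\ref{dens}, each returning $i$ contributes $O(T\eta^{2n+1})$. Its ball returns at a time $s$ with $1\lesssim|s|\le C_0T$. If $|s|<1$, a bounded multiple of $s$ lies in $\pm[1,2]$. In either case the ball lies in $\Rec(C\Gamma\eta,C_0T)$, and the bound follows.

2) Here $|\varrho(y)|\lesssim\eta\langle\eta y/K\rangle^{-2}$. By Proposition~\ref{dens}, each returning $i$ contributes $O(\eta^{2n+2})$. Fix $s_0\in\supp\chi$ and put $s_i=ms_0\la/(2\La\tau_i)$. If $i$ is returning, its return time is $s_i+O(T\eta)$. Hence $d(\Phi_{-s_i}x_i,x_i)\lesssim T\Gamma\eta$.

Since $X_0$ does not vanish, for a fixed ball the times $s=O(T)$ with this property are covered by $O(T)$ intervals of length $O(T\Gamma\eta)$. Since $|s_0|\ge c_0/2$, the numbers $s_i$ for different $\tau_i$ are $\gtrsim\eta$ apart. So each ball carries $O(T^2\Gamma)$ returning indices. There are $O(\eta^{-2n-1})$ balls, and the bound follows.
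\end{proof}

\section{Spectral asymptotics}\label{s6}

\subsection{Proof of Theorem~\ref{main}}
Take $E=\La^{m/2}$. By~\eqref{red} and Plancherel's formula, it is enough to show that
\begin{equation}\label{goal}
\La^{-n-1/2}\Big\|\sum_\sigma t^{-1}S_\sigma(t)\Big\|_{L^2(|t|\ge1/L)}
\end{equation}
is $O(1)$, and that it is $o(1)$ when both flows are aperiodic. The range $|t|\le c_0/K_+$ is negligible in each zone.

For a finite positive measure $\nu$ and $\ell>0$, we have Wiener's estimate
\begin{equation}\label{wiener}
\int_{|t|\le1/\ell}|\hat\nu|^2dt\asymp\ell^{-1}\sum_{i\in\Z}\nu\big([i\ell,(i+1)\ell)\big)^2.
\end{equation}
It follows by applying Plancherel's formula to the convolution of $\nu$ with nonnegative band-limited kernels; compare~\cite[Ch.~7]{Mo}. The sum on the right can only decrease when the intervals are subdivided. Therefore
\begin{equation}\label{mono}
\int_{|t|\le t_2}|\hat\nu|^2dt\lesssim\frac{t_2}{t_1}\int_{|t|\le t_1}|\hat\nu|^2dt\qquad\text{for }t_2\ge t_1.
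\end{equation}
By~\eqref{wd}, \eqref{wiener} and~\eqref{mono}, each zone with $K<c_1$ contributes $O(\La^{-1/4})$ to~\eqref{goal}. From now on $K\ge c_1$.

\emph{Logarithmic times.} For $Y\subset\R$ put
\[
J_\sigma(Y)=K^2\La^{-2n-1}\int_{K|t|\in Y}|S_\sigma|^2dt.
\]
By~\eqref{wiener}, \eqref{wd} and Lemma~\ref{ell}, we have $J_\sigma([0,1])\lesssim1$. Put
\[
\eta_\sigma=K^{-\delta}+r^\delta,\qquad T_\sigma=\max(1,c\log(1/\eta_\sigma)),
\]
with $c>0$ small. If $\sigma=\sigma_0$ or $\eta_\sigma>\eta_0$, put instead $\eta_\sigma=T_\sigma=1$. We claim that
\begin{equation}\label{gain}
J_\sigma([c_0,T_\sigma])\lesssim\eta_\sigma^{1/2}.
\end{equation}

This is clear if $T_\sigma=1$. Otherwise take $\eta=\eta_\sigma$ and $T=2T_\sigma$. The derivatives of order $l$ of $\Phi_s$ are $O(e^{Cl|s|})$. So for small $c$, condition~\eqref{T} holds and $T^5\Gamma^2\lesssim\eta^{-1/2}$. Cover $c_0\le|s|\le T_\sigma$ by $O(T/\eta)$ cutoffs $\chi$ as in Proposition~\ref{key}, 2). By Plancherel's formula, each contributes $O(\sup|F^\chi_\sigma|^2)$ to $J_\sigma$, up to a negligible error. The total is $O((T/\eta)(T^2\Gamma\eta)^2)$, which proves~\eqref{gain}.

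\emph{Later times.} In particular $J_\sigma([0,T_\sigma])\lesssim1$. By~\eqref{mono},
\begin{equation}\label{late}
J_\sigma([0,T])\lesssim T/T_\sigma\qquad\text{for }T\ge T_\sigma.
\end{equation}

\emph{Summation.} For $l\ge0$ let $b_{\sigma,l}^2=4^{-l}J_\sigma([2^lc_0,2^{l+1}c_0])$. For fixed $l$, different zones correspond to disjoint ranges of $t$, since the values of $K$ form a geometric progression of ratio $2$. By the triangle inequality in $l$, the quantity~\eqref{goal} is
\[
\lesssim\sum_{l\ge0}\Big(\sum_\sigma b_{\sigma,l}^2\Big)^{1/2}+o(1).
\]
By~\eqref{gain} and~\eqref{late},
\[
b_{\sigma,l}^2\lesssim\begin{cases}4^{-l}\eta_\sigma^{1/2}&\text{if }2^{l+1}c_0\le T_\sigma,\\ 2^{-l}/T_\sigma&\text{otherwise.}\end{cases}
\]
Both $K$ and $r$ vary geometrically with $\sigma$. So $\sum_\sigma\eta_\sigma^{1/2}\lesssim1$, and each unit interval contains $T_\sigma$ for only $O(1)$ zones. Therefore
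\begin{equation}\label{dom}
\sum_\sigma b_{\sigma,l}^2\lesssim(l+1)2^{-l}.
\end{equation}
This proves 1).

Assume now that both flows are aperiodic. By~\eqref{dom} and dominated convergence, it suffices to show that $\sum_\sigma b_{\sigma,l}^2\to0$ for fixed $l$. Let $\eta_1$ be small. The zones with $\eta_\sigma\le\eta_1$ contribute $O(\eta_1^{1/2})$. There remain boundedly many zones, in which either $r$ is bounded from below or $K$ is bounded.

Choose a fixed $\chi$, supported in $|s|\geq c_0/2$ and equal to $1$ on $2^lc_0\le|s|\le2^{l+1}c_0$. It suffices to show that $\sup|F_\sigma^\chi|\to0$ in these zones. If $r$ is bounded from below, this is Lemma~\ref{ell}. If $K$ is bounded, then $r\to0$, and we apply Proposition~\ref{key}, 1), with $T$ fixed and $\eta$ fixed but arbitrarily small. As $\eta\to0$, the sets $\Rec(C\Gamma\eta,C_0T)$ decrease to a set of periodic points, so their volumes tend to $0$.

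Thus the mean square is $o(E^{4n/m})$. Chebyshev's inequality gives~\eqref{two} outside a set of density zero. \qed

\subsection{Proof of Theorem~\ref{dioph}}
We bound each term of~\eqref{red}. Let $K\ge c_1$ and $T\ge1$. Split $\hat\vartheta(t)$ by means of the cutoff $\hat\rho(2Kt/T)$.

The range $1/L\le|t|\le c_0/K$ is negligible. So the inner part contributes $O(\La^n\sup|F_\sigma^\chi|)$, with $\chi$ as in Proposition~\ref{key}, 1).

The outer part is the Fourier transform of a function which is $O(\langle Ty/K\rangle^{-2})$. Its contribution is bounded by the largest $\nu_\sigma$-measure of an interval of length $K/T$. Majorize the indicator function of such an interval by a dilate of $\rho_+$, and split the resulting integral in $t$ at $K|t|\asymp c_0$. By~\eqref{wd} and Lemma~\ref{ell}, this measure is $O(\La^nT^{-1}(1+\sup|F_\sigma^{\chi'}|))$. Here $\chi'$ belongs to a family of cutoffs of the same type as $\chi$, whose dependence on the interval is removed by translating $\la$. Hence
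\[
\La^{-n}|\vartheta*\nu_\sigma|\lesssim T^{-1}+\sup|F^\chi_\sigma|+\sup|F^{\chi'}_\sigma|+O(\La^{-\infty}).
\]

Let $r_1$ be small. If $r<r_1$, take $\eta=r^\delta$ and $T=\eta^{-\delta'}$ with $\delta'$ small. The Diophantine hypothesis gives~\eqref{T}. By Proposition~\ref{key}, 1), the right-hand side is $O(r^{\delta''})$ for some $\delta''>0$. These zones contribute $O(r_1^{\delta''}\La^n)$ in total.

If $r\ge r_1$, take $T$ fixed and arbitrarily large. By Lemma~\ref{ell}, these finitely many zones contribute $o(\La^n)$.

If $K<c_1$, split at $|t|\asymp c_0/K_+$ instead. By Proposition~\ref{short} and~\eqref{wd}, each such zone contributes $O(\La^{n-1/4})$. Letting $r_1\to0$ completes the proof. \qed

\section{Failure of the pointwise asymptotics}\label{s7}
We use the following classical fact.

\begin{lemma}\label{an}
A complete real-analytic Reeb or geodesic flow on a connected phase space is either aperiodic or periodic.
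\end{lemma}
\begin{proof}
The pairs formed by a point and one of its periods make up an analytic set. This set is a countable union of connected submanifolds. On each of them the period is constant, since it is proportional to the action of the orbit, which is stationary. So there are countably many periods. If the periodic points have positive measure, the fixed set of one time-$t$ map, $t>0$, has positive measure. By analyticity that map is the identity.
\end{proof}

\subsection{A twisted Heisenberg tube}
Give $\R\times\C^n$ its standard structure, with contact form $ds+\frac12\operatorname{Im}(\bar z\cdot dz)$ and the Euclidean metric in $z$. Let $M_\alpha$ be its quotient by $(s,z)\mapsto(s+1,e^{i\alpha}z)$. In the coordinates $(s,w)\in\R/\Z\times\C^n$, $w=e^{-i\alpha s}z$, the contact form is
\[
ds+\tfrac12\operatorname{Im}(\bar w\cdot dw)+\tfrac\alpha2|w|^2ds.
\]

By the neighborhood theorem for a transverse circle~\cite[Sect.~2.5]{Ge}, $M$ has a contact form $\theta$ which agrees with that of $M_0$ on a tube $\{|w|<3d\}$. Add a cutoff of the term $\frac\alpha2|w|^2ds$. For $|\alpha|\le\alpha_0$ we get contact forms $\theta_\alpha$ agreeing with that of $M_\alpha$ on $U=\{|w|\le d\}$. By Gray's theorem, they define the given contact structure up to isotopy. Choose compatible complex structures $J_\alpha$, smooth in $\alpha$ and standard on $U$.

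Let $\mathcal X$ be the Baire space of pairs $(\alpha,f)$ with $|\alpha|\le\alpha_0$, $f\in C^\infty(M,\R)$ and $f=0$ on $U$. To $(\alpha,f)$ we attach the structure $(e^f\theta_\alpha,J_\alpha)$.

\begin{lemma}\label{gen}
Both flows are aperiodic for a residual set of pairs in $\mathcal X$.
\end{lemma}
\begin{proof}
Consider the points of a compact part of phase space which have a period in $[1/k,k]$. Their measure is upper semicontinuous on $\mathcal X$. So the pairs in question form a $G_\delta$, and we must show that they are dense.

Fix $(\alpha,f)$ with $\alpha/2\pi$ irrational. The only closed Reeb orbit in $U$ is $w=0$. The closed geodesics contained in $U$ form a null set, by Lemma~\ref{an} applied to $M_\alpha$, in which straight geodesics escape to infinity.

For the other orbits, let $(f_i)$ be dense in $C_c^\infty(M\setminus U,\R)$. Replace $f$ by $f_b=f+\sum b_if_i$, with independent $b_i$ uniformly distributed in very small intervals. Each flow has a Hamiltonian $\mathcal H=e^{-f_b}\mathcal H_0$. Here $\mathcal H_0$ is either $p$ on $T^*M$, or $\tau$ on the positive half of $\Sigma$.

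Let $\gamma$ be a closed orbit, of minimal period $t$, whose projection leaves $U$. Its projection passes through some point $x\notin U$ only once. For Reeb orbits this is clear. For geodesics, otherwise two arcs of the projection coincide, by Baire's theorem. On a contact manifold an arc of a geodesic determines its covector. So the two phase points are equal or opposite. The first case contradicts minimality. The second forces $\xi=-\xi$ at the midpoint between them.

Take a solution $\Xi$ of the linearized flow along $\gamma$, tangent to the energy level, whose projection at $x$ is not tangent to the curve. The symplectic product of $\Xi(t)$ with the $b_i$-derivative of the time-$t$ map is $\pm\mathcal H\int_0^tdf_i(\Xi)$. This integral is nonzero for a suitable function supported near $x$, and hence for some $f_i$. For that $i$, the derivatives of the flow in $t$ and in $b_i$ are linearly independent.

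For a fixed initial point and fixed $b_k$, $k\ne i$, the solutions $(t,b_i)$ of the closing equation with this independence property are isolated, hence countable. By Fubini's theorem, for almost every $b$ the closed orbits leaving $U$ form a null set.
\end{proof}

\subsection{Proof of Theorem~\ref{false}}
Let $\mathcal O_k\subset\mathcal X$ consist of the pairs for which, for some $\la>k$, the sub-Laplacian has more than $k\la^n\omega(\la+1)$ eigenvalues in $(\la-1,\la+1)$. This set is open, because eigenfunctions are quasimodes for nearby operators. We show that it contains every pair with $\alpha/2\pi$ rational, say with denominator $q$.

Let $\sigma>0$. On functions $e^{i\sigma s}u(z)$ the Heisenberg sub-Laplacian acts as $O_\sigma-\sigma L_z$. Here $O_\sigma=-\Delta_z+\sigma^2|z|^2/4$, and $L_z=-i\partial_\phi$ is the generator of the rotations $z\mapsto e^{i\phi}z$. There is an orthonormal basis $u_{\beta\gamma}$, $\beta,\gamma\in\mathbb N^n$, with
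\[
O_\sigma u_{\beta\gamma}=\sigma(|\beta|+|\gamma|+n)u_{\beta\gamma},\qquad L_zu_{\beta\gamma}=(|\beta|-|\gamma|)u_{\beta\gamma}.
\]
So $e^{i\sigma s}u_{\beta\gamma}$ has eigenvalue $\sigma(2|\gamma|+n)$. It descends to $M_\alpha$ if $\sigma\in2\pi\Z$ and $|\beta|\equiv|\gamma|\bmod q$. If $|\beta|+|\gamma|+n\le\sigma d^2/16$, Agmon's estimate shows that it is $O(e^{-c\sigma})$ in $H^1(\{|z|\ge3d/4\})$.

Let $\ell_0$ be large and $\la=2\pi(2\ell_0+n)!$. For each $\ell\le\ell_0$ take $\sigma=\la/(2\ell+n)$ and $|\gamma|=\ell$. Cutting off to $U$, we get quasimodes on $M$ with eigenvalue $\la$, orthonormal and exact up to $O(\la^{-\infty})$. Their number is
\[
\gtrsim\frac1q\sum_{\ell\le\ell_0}(\ell+1)^{n-1}\Big(\frac\la{2\ell+n}\Big)^n\gtrsim\frac{\la^n\log\ell_0}{q}\gtrsim\frac{\la^n\log\log\la}{q}.
\]
Hence the pair lies in $\mathcal O_k$, and $\mathcal O_k$ is dense.

By Lemma~\ref{gen} and Baire's theorem, some pair in $\bigcap_k\mathcal O_k$ has both flows aperiodic. Since $N_0(\la+1)-N_0(\la-1)=O(\la^n)$, its remainder is not $O(\la^n\omega(\la))$. \qed

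\section{Weyl asymptotics in CR and contact geometry}\label{s8}

\subsection{Admissible operators}
Theorems~\ref{main} and~\ref{dioph} apply to the following operators.

(a) The sub-Laplacian of a compatible metric, with any smooth density and real potential. This includes every sub-Laplacian on a co-oriented contact three-manifold.

(b) The Kohn Laplacian of a Levi metric on a nondegenerate CR manifold, under condition $Y(q)$. In an adapted orthonormal frame, $2\square_b=-\sum X_j^2-i\mu X_0$ modulo lower order terms. Here $\mu$ is a constant diagonal matrix with entries in $(-n,n)$; see~\cite{BG,Po}.

(c) The horizontal sublaplacian of a compatible metric on forms of degree $k\ne n$. It has the same type of normal form~\cite{Ru,Po}.

(d) The conformal powers of order $2k$, $k\le n$, of Gover--Graham~\cite{GG} on a strictly pseudoconvex CR manifold. Their model is $\prod_{j=1}^k(\Delta_b+i(k+1-2j)X_0)$, with $\Delta_b=-\sum X_j^2$.

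(e) Rumin's contact Laplacian~\cite{Ru}. Its model in an adapted frame is the contact Laplacian of the Heisenberg group~\cite{Po}. Its classical principal symbol is $U(n)$-equivariant, and $U(n)$ acts transitively on the unit sphere of $H^*$. So the eigenvalues of the symbol are constant multiples of $p^{m/2}$.

\subsection{The real-analytic case}
\begin{proposition}\label{ana}
Let $M$ be connected, and let $\theta$ and $p$ be real-analytic. Then the geodesic flow is aperiodic. The Reeb flow is either aperiodic or periodic.
\end{proposition}
\begin{proof}
By Lemma~\ref{an} it suffices to show that the geodesic flow has no common period $t_0$. For every $f$ we have $|\{p,v_f\}|\lesssim p$, because $V_f$ preserves $H$. Consider a geodesic with $p=1$ and very large $\tau$, starting at $x_0$. During the time $t_0$ each $v_f$ changes by $O(1)$. Since $v_f=\tau f+O(1)$, the geodesic stays within $O(1/\tau)$ of $x_0$. If $V_f$ generates the dilations of a Darboux chart at $x_0$, then $\{p,v_f\}\ge p$ near $x_0$. So $v_f$ increases strictly, and the geodesic does not close at time $t_0$.
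\end{proof}

\begin{proof}[Proof of Theorem~\ref{kohn}]
Apply Theorem~\ref{main} and Proposition~\ref{ana}. By~\cite[Thm.~8.31]{BGS}, $A_0(\square_b)$ and $A_1(\square_b)$ are universal multiples of the volume and of the total Webster curvature.
\end{proof}

As an example, divide the standard contact form of $S^{2n+1}\subset\C^{n+1}$ by $\sum a_j|z_j|^2$, with $a_j>0$. Up to a change of time scale, the Reeb flow is $z_j\mapsto e^{ia_js}z_j$. If $a_1/a_2$ is irrational, Theorem~\ref{main} gives the two-term law outside a set of density zero for all the operators (a)--(e).

Suppose that $a_1/a_2$ is also not a Liouville number. If $T^C\eta^{1/2}$ is small, no point with $|z_1|,|z_2|\ge\eta^{1/2}$ lies in $\Rec(\eta,T)$. So the flow is Diophantine, and by Theorem~\ref{dioph} the two-term law holds with no exceptional set.

\end{document}
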